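\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{examples}{Examples}[section]

\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diverg}{div}
\DeclareMathOperator{\sd}{sd}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Peierls substitution for polarons]{Peierls substitution and cyclotron mass for polarons at arbitrary coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
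We study a charged particle that is linearly coupled to a Bose field and moves in slowly varying magnetic and electric potentials. For the Fr\"ohlich polaron and for a class of Nelson models, including massless ones without infrared cutoff, we show at every coupling that the bottom of the spectrum is governed by the magnetic Schr\"odinger operator with the effective mass. The proof needs neither a spectral gap nor a ground state. For the polaron we also determine the low lying Landau levels, and it follows that its weak field cyclotron mass equals its effective mass.
\end{abstract}
\maketitle

\section{Introduction}\label{S:Intro}

A particle of unit mass in $\R^3$ that is coupled to a scalar Bose field and exposed to a vector potential $a$ and an electric potential $V$ has the Hamiltonian
\begin{equation}\label{E:H}
H^{a,V}=\frac12(-i\nabla-a)^2+V+H_f+\phi(x).
\end{equation}
Here $H_f$ is the field energy and $\phi(x)$ is the field at the position of the particle. For $a=0$ and $V=0$ the total momentum $P$ is conserved, and the lowest energy $E(P)$ at momentum $P$ defines the \emph{effective mass} $m$,
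\begin{equation}\label{E:mass}
E(P)=E_0+\frac{|P|^2}{2m}+o(|P|^2).
\end{equation}
The \emph{Peierls substitution} is the rule that slowly varying potentials are accounted for if in (\ref{E:mass}) one replaces $P$ by $-i\nabla-a$ and adds $V$. For $a_\lambda(x)=\lambda a(\lambda x)$ and $V_\lambda(x)=\lambda^2V(\lambda x)$ it predicts that, as $\lambda\to0$,
\begin{equation}\label{E:main}
\inf\spec H^{a_\lambda,V_\lambda}=E_0+\lambda^2\inf\spec\Big(\frac1{2m}(-i\nabla-a)^2+V\Big)+o(\lambda^2).
\end{equation}
For a homogeneous magnetic field of small strength $\beta$ it predicts the Landau levels
\begin{equation}\label{E:levels}
E_0+\Big(n+\frac12\Big)\frac{\beta}{m}+o(\beta),\qquad n=0,1,2,\dots
\end{equation}
Their spacing defines the \emph{cyclotron mass}. That this mass equals $m$ is the assumption on which the interpretation of low field cyclotron resonance experiments rests, see \cite[Section 1.4]{Dev}. We prove (\ref{E:main}) for the Fr\"ohlich polaron and for massless and massive Nelson models, and (\ref{E:levels}) for the polaron, in each case for all values of the coupling constant.

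For $a=0$ formula (\ref{E:main}) is due to Lieb and Seiringer \cite{LS}. They treat models that, like the polaron, have ground states at fixed small momentum. The massless Nelson model has no such states, \cite{Dam, Fr}. The effective mass has also been related to the diffusion constant of the path measure, see \cite{BS, DS, MV}. Polarons in magnetic fields are the subject of a large literature based on variational and perturbative approximations, see \cite{Dev, PD}. Rigorous results concern analyticity at nonzero field \cite{GL}, strong fields \cite{FG} and strong coupling \cite{GW}. Effective dynamics in slowly varying potentials has been derived for isolated energy bands, see \cite{TS} and \cite[Chapter 16]{Sp04}, and for massless photons at small coupling and with an electric potential, \cite{BCFFS}. We are not aware of an earlier proof of (\ref{E:main}) with a magnetic field, or of (\ref{E:levels}), for the models considered here. In the massless case (\ref{E:main}) appears to be new at large coupling even for $a=0$.

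There are two obstacles. The components of $-i\nabla-a$ do not commute, so that $H^{a,0}$ can no longer be bounded from below by $E(P)$ fiber by fiber. And in the massless case there is no eigenvalue that could be perturbed. We work with the \emph{Feynman-Kac-It\^o formula} instead. Following Mukherjee and Varadhan \cite{MV} we write the path measure as a mixture of Gaussian measures, indexed by electrical networks on the time axis. This representation was used to study $m$ and $E(P)$ in \cite{BMSV, BP, Pol}. In our situation the weights oscillate, and we have to bound their expectations on an exponential scale. To do so we divide time into blocks and split off, in most blocks, an independent Gaussian displacement along a straight line with diffusion constant almost $1/m$, see Lemma \ref{L:network} and Corollary \ref{C:good}. Given the rest of the path, the expectation becomes a product of averages of nearly unitary operators. The norm of such an average is determined by a standard deviation, and to the relevant order this standard deviation does not feel the rest of the path, Lemma \ref{L:block}.

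Formula (\ref{E:main}) is Theorem \ref{T:main}, and (\ref{E:levels}) is contained in Theorem \ref{T:levels}. The latter uses the spectral gap of the polaron and has a more conventional proof. Our method requires the ultraviolet cutoff of the Nelson model to be a mixture of Gaussians, so sharp cutoffs are not covered. For the polaron no cutoff is imposed.

Section \ref{S:FK} introduces the models and their path integrals, and Section \ref{S:Mix} the Gaussian mixture. In Section \ref{S:Res} we decouple the time blocks, and in Section \ref{S:Line} we estimate the magnetic weights. Section \ref{S:Main} contains the proof of (\ref{E:main}) and Section \ref{S:Landau} that of (\ref{E:levels}). The letters $c$ and $C$ denote positive constants whose values may change.

\section{Hamiltonians and path integrals}\label{S:FK}

Let $\F$ be the symmetric Fock space over $L^2(\R^3)$, with vacuum $\Omega$, exponential vectors $\varepsilon(g)$ and creation and annihilation operators $b^\ast$ and $b$. By $H_f$ and $P_f$ we denote the second quantizations of the dispersion $\omega(k)$ and of $k$. Given a form factor $v>0$ we put $v_x(k):=e^{-ik\cdot x}v(k)$ and $\phi(x):=b(v_x)+b^\ast(v_x)$. We consider two cases.
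\begin{enumerate}
\item[(F)] The \emph{Fr\"ohlich polaron}: $\omega=1$ and $v(k)^2=\alpha/(2\pi^2|k|^2)$ with $\alpha>0$.
\item[(N)] The \emph{Nelson model}: $\omega(k)=(|k|^2+\mu^2)^{1/2}$ with $\mu\geq0$, and
\[v(k)^2=\frac{1}{\omega(k)}\int_0^\infty e^{-\rho|k|^2}\chi(d\rho)\]
with a nonzero measure $\chi$ such that $\int(1+\rho^{-1})\chi(d\rho)<\infty$.
\end{enumerate}

\begin{examples}
Case (N) contains $\omega(k)=|k|$ with $v(k)^2=\alpha|k|^{-1}e^{-|k|^2/\Lambda^2}$ or with $v(k)^2=\alpha|k|^{-1}(1+|k|^2/\Lambda^2)^{-2}$, for all $\alpha,\Lambda>0$. These models are infrared singular, $v/\omega\notin L^2(\R^3)$.
\end{examples}

\emph{Throughout we assume that $a\in C^2(\R^3,\R^3)$, that $B:=\curl a$ and its first derivatives are bounded, and that $V$ is real, bounded and uniformly continuous.} The operator (\ref{E:H}) on $L^2(\R^3,\F)$ is defined by its quadratic form. In case (F) this uses the commutator estimate of \cite{LY}, which is not affected by $a$, see \cite{FG}. The substitution $\psi(x)\mapsto e^{ix\cdot P_f}\psi(x)$ turns $H^{a,V}$ into
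\begin{equation}\label{E:LLP}
\frac12(-i\nabla-a-P_f)^2+V+H_f+\phi(0).
\end{equation}
In particular, $H^{0,0}$ has the fibers $H(P)=\frac12(P-P_f)^2+H_f+\phi(0)$. We write $E(P):=\inf\spec H(P)$ and $E_0:=E(0)$.

Let $X$ be a standard Brownian motion in $\R^3$ with $X_0=0$, law $\PP$ and expectation $\E$. The \emph{pair potential} and the \emph{action} of a path $\gamma$ are
\[W(t,x):=\int v(k)^2e^{-t\omega(k)}e^{ik\cdot x}dk,\qquad S_T(\gamma):=\iint_{0<s<t<T}W(t-s,\gamma_t-\gamma_s)\,ds\,dt.\]
In case (F) we have $W(t,x)=\alpha e^{-t}/|x|$. We abbreviate $S_T:=S_T(X)$ and $Z_T:=\E e^{S_T}$. The Coulomb singularity is controlled by an estimate of a type that goes back to \cite{DV}. For a Borel function $U\geq0$ let $\Lambda(U):=\log\sup_x\E\exp(\int_0^1U(x+X_t)dt)$.

\begin{lemma}\label{L:DV}
With $C_0:=\sum_{k\geq0}(k+1)e^{-k/2}$ we have
\[\log\E\exp\Big(\iint_{0<s<t<T}e^{-(t-s)/2}U(X_t-X_s)\,ds\,dt\Big)\leq(T+1)\Lambda(C_0U).\]
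\end{lemma}

\begin{proof}
Put $K_k(s):=\int_k^{k+1}U(X_{s+t}-X_s)dt$. The double integral is at most
\[\sum_{k\geq0}e^{-k/2}\int_0^{k+1}\sum_{0\leq i\leq T}K_k(s+(k+1)i)\,ds.\]
The terms of the inner sum are independent, and $\E e^{C_0K_k(s)}\leq e^{\Lambda(C_0U)}$ by the Markov property. Now apply Jensen's inequality in the variable $(k,s)$, whose weight has total mass $C_0$.
\end{proof}

Let $U_M(x):=|x|^{-1}\one_{\{|x|<1/M\}}$. Then $|x|^{-1}\leq M+U_M(x)$, and by Khasminskii's lemma
\begin{equation}\label{E:Khas}
\lim_{M\to\infty}\Lambda(pU_M)=0\qquad\text{for every }p>0.
\end{equation}
Hence $\E e^{pS_T}\leq e^{C_p(T+1)}$ for all $p>0$ in case (F). The same holds in case (N), where $|S_T|\leq T\|v/\sqrt\omega\|^2$.

We recall the Feynman-Kac-It\^o formula for (\ref{E:H}), see \cite{Simon} for the particle, \cite{GMM, LHB} for regular couplings to a field and \cite{HM} for case (F). It reads
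\begin{equation}\label{E:FKI}
(e^{-TH^{a,V}}\psi)(x)=\E\Big[e^{-i\int_0^Ta(x+X_t)\circ dX_t-\int_0^TV(x+X_t)dt}\,\W_T(x+X)\psi(x+X_T)\Big],
\end{equation}
with a Stratonovich integral and with operators $\W_T(\gamma)$ on $\F$ determined by
\begin{multline}\label{E:W}
\langle\varepsilon(g),\W_T(\gamma)\varepsilon(g')\rangle\\
=\exp\Big(S_T(\gamma)+\langle g,e^{-T\omega}g'\rangle-\int_0^T\big(\langle g,e^{-t\omega}v_{\gamma_t}\rangle+\langle v_{\gamma_t},e^{-(T-t)\omega}g'\rangle\big)dt\Big).
\end{multline}
The operators $\W_T(\gamma)$ multiply under concatenation of paths, pass to their adjoints under time reversal and are covariant under rotations. They satisfy $\W_T(x+\gamma)=e^{-ix\cdot P_f}\W_T(\gamma)e^{ix\cdot P_f}$. All moments of $\|\W_T(X)\|$ are finite. Indeed, in case (N) this norm is at most $\exp(T\|v/\sqrt\omega\|^2)$. In case (F) we have $\W_T=e^{S_T}e^{-b^\ast(h)}e^{-TH_f}e^{-b(h')}$ with $\|h\|^2,\|h'\|^2\leq2S_T$, which gives $\|\W_T\|\leq C_Te^{C_TS_T}$.

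For the fibers one has Feynman's formula $\langle\Omega,e^{-TH(P)}\Omega\rangle=\E[e^{iP\cdot X_T+S_T}]$. After the unitary substitution $v\to-v$ the resolvent of $H(P)$ improves positivity in the momentum representation. In case (N) this is read off from its Neumann series, for case (F) see \cite{Miy, Pol}. Therefore the spectral measure of $\Omega$ reaches down to $E(P)$, and
\begin{equation}\label{E:EP}
E(P)=-\lim_{T\to\infty}\frac1T\log\E[e^{iP\cdot X_T+S_T}].
\end{equation}

It will be convenient to allow other weights in (\ref{E:FKI}). Fix $\ell>0$. Given bounded measurable functions $F(x,X)$ and $w(X)$ that depend on the path up to time $\ell$, we define operators on $L^2(\R^3,\F)$ and on $\F$ by
\[(\mathbf T[F]\psi)(x):=\E[F(x,X)\W_\ell(x+X)\psi(x+X_\ell)],\qquad\mathbf t[w]:=\E[w(X)\W_\ell(X)e^{-iX_\ell\cdot P_f}].\]
The Cauchy-Schwarz inequality yields
\begin{equation}\label{E:norms}
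\|\mathbf T[F]\|\leq C_\ell\sup_x\|F(x,\cdot)\|_{L^4(\PP)},\qquad\|\mathbf t[w]\|\leq C_\ell\|w\|_{L^2(\PP)}.
\end{equation}

\section{Gaussian mixtures and effective mass}\label{S:Mix}

In both cases there are measures $\nu_t$ on $(0,\infty)$ such that
\[W(t,x)=\int e^{-u|x|^2/2}\nu_t(du).\]
In case (F) we have $\nu_t(du)=\alpha e^{-t}(2\pi u)^{-1/2}du$. In case (N) the identity $\omega^{-1}e^{-t\omega}=\int_0^\infty(\pi r)^{-1/2}e^{-r\omega^2-t^2/(4r)}dr$ shows that $\nu_t$ is the image of
\[\pi r^{-1/2}(r+\rho)^{-3/2}e^{-\mu^2r-t^2/(4r)}dr\,\chi(d\rho)\]
under $u=1/(2r+2\rho)$. Since $ut^2/4\leq t^2/(8r)$, it follows that
\begin{equation}\label{E:tail}
\int e^{ut^2/4}\nu_t(du)\leq\frac{C}{1+t^2}\qquad\text{in case (N).}
\end{equation}

An \emph{edge} is a pair $(I,u)$ of an interval $I=[s,t]\subset[0,T]$ and a number $u>0$. We write $X_I:=X_t-X_s$. A finite collection $\xi$ of edges is called a \emph{network}. Let $\mathfrak m_T:=\sum_{k\geq0}\frac1{k!}(\nu_{t-s}(du)\,ds\,dt)^{\otimes k}$, seen as a measure on networks, and let
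\[G_\xi(X):=\exp\Big(-\frac12\sum_{(I,u)\in\xi}u|X_I|^2\Big).\]
The exponential series gives $e^{S_T}=\int G_\xi\,\mathfrak m_T(d\xi)$. As in \cite{MV} we obtain
\begin{equation}\label{E:mix}
\E[e^{S_T}\Phi(X)]=Z_T\int\E_\xi[\Phi(X)]\,\Theta_T(d\xi)
\end{equation}
for bounded $\Phi$, with the probability measures $d\PP_\xi:=G_\xi\,d\PP/\E G_\xi$ and $\Theta_T(d\xi):=Z_T^{-1}(\E G_\xi)\,\mathfrak m_T(d\xi)$.

Under $\PP_\xi$ the three components of $X$ are independent and centered Gaussian. For each of them $\int h\,dX$ has variance $\langle h,C_\xi h\rangle$, where $C_\xi\leq1$ is the operator on $L^2(0,T)$ whose inverse has the form
\[q_\xi(h):=\int_0^Th^2+\sum_{(I,u)\in\xi}u\Big(\int_Ih\Big)^2.\]
The variance of a component of $X_T$ is $R(\xi):=\langle\one,C_\xi\one\rangle$. This is the \emph{effective resistance} of the wire $[0,T]$ after the endpoints of each $I$ have been joined by a conductance $u$. From (\ref{E:EP}) and (\ref{E:mix}) we get
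\begin{equation}\label{E:ER}
E_0=-\lim_{T\to\infty}\frac1T\log Z_T,\qquad E(P)-E_0=-\lim_{T\to\infty}\frac1T\log\int e^{-|P|^2R/2}\,d\Theta_T.
\end{equation}
For the polaron the next lemma is due to Polzer \cite{Pol}.

\begin{lemma}\label{L:mass}
There is a number $m\in[1,\infty)$ such that (\ref{E:mass}) holds, and
\[c\min(|P|^2,1)\leq E(P)-E_0\leq\frac{|P|^2}{2m},\qquad P\in\R^3.\]
\end{lemma}

\begin{proof}
By (\ref{E:ER}) and H\"older's inequality $E(P)-E_0$ is a nondecreasing concave function of $|P|^2$. It is at most $|P|^2/2$ because $R\leq T$. So it suffices to know that it does not vanish identically. For case (F) see \cite{Pol}. In case (N) put $Q(\xi):=\sum_\xi u|I|^2$. Then $R\geq T^2/q_\xi(\one)=T^2/(T+Q)$, and $\int e^{Q/4}d\Theta_T\leq e^{CT}$ by (\ref{E:tail}). Hence $\Theta_T(R<cT)\leq e^{-T}$ for some $c>0$, and $E(P)-E_0\geq\min(c|P|^2/2,1)$.
\end{proof}

\section{Resistances and decoupling}\label{S:Res}

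From now on let $T=n\ell$ and divide $[0,T]$ into the \emph{blocks} $J_j:=[(j-1)\ell,j\ell]$, $j=1,\dots,n$. Given a network $\xi$, let $\xi_j$ consist of the edges with $I\subset J_j$, and let $\xi_\times$ consist of the remaining, \emph{crossing} edges. We write $q_j$, $C_j$ and $R_j$ for the form, the covariance and the resistance of $\xi_j$, seen as a network on $J_j$. Note that $C_\xi\leq\bigoplus_jC_j$. The cost of a bound in the other direction is measured by
\[\Gamma(\xi):=\sum_{(I,u)\in\xi_\times}\min(|I|,u|I|^2).\]

\begin{lemma}\label{L:network}
For every network $\xi$ there are step functions $h_j$ supported in $J_j$ such that $C_\xi\geq\sum_j|h_j\rangle\langle h_j|$ and the numbers $r_j:=(\int h_j)^2$ satisfy
\[r_j\leq R_j,\qquad\sum_j(R_j-r_j)\leq2\Gamma.\]
In particular, $\sum_jR_j\leq R+2\Gamma$.
\end{lemma}

\begin{proof}
Let $g_j:=C_j\one$, and let $\Phi_j$ be its primitive that vanishes at the left endpoint of $J_j$. Then $g_j$ is a step function, $q_j(g_j,h)=\int h$ for all $h$, and $q_j(g_j)=\int g_j=R_j$. If $K\subset\R$ is a finite union of intervals and $h=g_j\one_K(\Phi_j)$, then $\int_s^th=\int_{\Phi_j(s)}^{\Phi_j(t)}\one_K$. Therefore $\int_Ih$ lies between $0$ and $\int_Ig_j$ for every interval $I\subset J_j$, and
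\begin{equation}\label{E:trunc}
q_j(h)\leq R_j,\qquad\int g_j^2\one_K(\Phi_j)\leq q_j(g_j,h)=\int h\leq|K|.
\end{equation}
Taking for $K$ the image under $\Phi_j$ of an interval on which $g_j$ is constant, we see that $|g_j|\leq1$.

Call a crossing edge \emph{stiff} if $u|I|>1$ and \emph{soft} otherwise. Let $N$ be the union of the intervals of the stiff edges, $K_j:=\Phi_j(N\cap J_j)$ and $\tilde g_j:=g_j\one_{\R\setminus K_j}(\Phi_j)$. Then $\tilde g_j$ vanishes on $N$ and $|K_j|\leq|N\cap J_j|$. By the above,
\[|\tilde g_j|\leq1,\qquad q_j(\tilde g_j)\leq R_j,\qquad\max(0,R_j-|N\cap J_j|)\leq\int\tilde g_j\leq R_j.\]
For soft edges we use $(\int_Ih)^2\leq|I|\int_Ih^2$. With $\gamma_j:=\sum_{\text{soft}}u|I||I\cap J_j|$ this gives
\[q_\xi\Big(\sum_jc_j\tilde g_j\Big)\leq\sum_jc_j^2(R_j+\gamma_j),\qquad c\in\R^n.\]
Put $h_j:=(R_j+\gamma_j)^{-1/2}\tilde g_j$. Then $c\mapsto C_\xi^{-1/2}\sum_jc_jh_j$ is a contraction. So is its adjoint, which means that $C_\xi\geq\sum_j|h_j\rangle\langle h_j|$. Clearly $r_j\leq R_j$, and the inequality $x^2/y\geq2x-y$ yields $r_j\geq R_j-2|N\cap J_j|-\gamma_j$. Summing over $j$ gives the bound by $2\Gamma$. Finally, $R=\langle\one,C_\xi\one\rangle\geq\sum_jr_j$.
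\end{proof}

For long blocks the crossing edges carry little free energy. Let $|\xi_\times|$ be their number and
\[\eta(\ell):=\limsup_{n\to\infty}\frac1T\log\int2^{|\xi_\times|}e^{\Gamma/4}\,d\Theta_T\geq0.\]

\begin{lemma}\label{L:eta}
We have $\lim_{\ell\to\infty}\eta(\ell)=0$.
\end{lemma}

\begin{proof}
Resumming the exponential series shows that the integral equals $Z_T^{-1}\E e^{S_T+S'}$, where
\[S':=\iint_\times\int\big(2e^{\min(t-s,\,u(t-s)^2)/4}-1\big)e^{-u|X_t-X_s|^2/2}\nu_{t-s}(du)\,ds\,dt\]
and $\iint_\times$ extends over the pairs $s<t$ in different blocks. For given $t-s=\tau$ the admissible $s$ have measure at most $T\min(1,\tau/\ell)$. In case (N) the claim follows from (\ref{E:tail}), because
\[S'\leq CT\int_0^\infty\frac{\min(1,\tau/\ell)}{1+\tau^2}\,d\tau.\]
In case (F) we have
\[S'\leq\frac{8\alpha MT}{\ell}+2\alpha\iint_{0<s<t<T}e^{-(t-s)/2}U_M(X_t-X_s)\,ds\,dt.\]
The function $f(p):=\lim_TT^{-1}\log\E e^{pS_T}$ is finite and convex on $(0,\infty)$, hence continuous. For conjugate exponents $p,p'$ H\"older's inequality and Lemma \ref{L:DV} give
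\[\eta(\ell)\leq\frac{8\alpha M}{\ell}+\frac1{p'}\Lambda(2\alpha p'C_0U_M)+\frac{f(p)}{p}-f(1).\]
Let $\ell\to\infty$, then $M\to\infty$ using (\ref{E:Khas}), and then $p\to1$.
\end{proof}

\begin{corollary}\label{C:good}
Let $0<D<1/m$ and $\delta>0$. For every sufficiently large $\ell$ there is some $c>0$ such that for all large $n$
\[\Theta_T\big(\#\{j:r_j<D\ell\}>\delta n\big)\leq e^{-cT}.\]
\end{corollary}

\begin{proof}
Choose $D'\in(D,1/m)$ and $P$ with $E(P)-E_0>D'|P|^2/2$. By (\ref{E:ER}) and Markov's inequality there is some $c_1>0$ such that $\Theta_\ell(R<D'\ell)\leq e^{-c_1\ell}$ for all large $\ell$. The event $\mathcal B:=\{\#\{j:R_j<D'\ell\}>\delta n/2\}$ depends only on $\xi_1,\dots,\xi_n$, and $\Theta_\ell^{\otimes n}(\mathcal B)\leq2^ne^{-c_1\delta T/2}$.

Consider the measure $\mathbb M:=\PP(dX)\prod_jG_{\xi_j}(X)\,\mathfrak m_\ell(d\xi_j)$, where $\xi_j$ is placed on $J_j$. Let $S_\times$ be the part of $S_T$ that comes from pairs in different blocks. Integrating out the crossing edges and using Cauchy-Schwarz we obtain
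\[Z_T\Theta_T(\mathcal B)=\int\one_{\mathcal B}e^{S_\times}d\mathbb M\leq\big(Z_\ell^n\,\Theta_\ell^{\otimes n}(\mathcal B)\big)^{1/2}\Big(Z_T\int2^{|\xi_\times|}d\Theta_T\Big)^{1/2}.\]
As $W\geq0$, we have $Z_\ell^n\leq Z_T$. Therefore
\[\limsup_n\frac2T\log\Theta_T(\mathcal B)\leq\frac{\log2}{\ell}-\frac{c_1\delta}2+\eta(\ell).\]
If the event in the statement occurs and $\mathcal B$ does not, then $R_j-r_j>(D'-D)\ell$ for more than $\delta n/2$ blocks. Lemma \ref{L:network} then gives $\Gamma>\delta(D'-D)T/4$, and the probability of this has exponential rate at most $\eta(\ell)-\delta(D'-D)/16$. By Lemma \ref{L:eta} both rates are negative for large $\ell$.
\end{proof}

\section{Line integrals and stochastic areas}\label{S:Line}

In this section $\ell$ is fixed, constants may depend on it, and $\lambda\to0$. We write $B_\lambda:=\curl a_\lambda=\lambda^2B(\lambda\,\cdot)$ and
\[\Sigma(D):=\inf\spec\Big(\frac D2(-i\nabla-a)^2+V\Big),\qquad D>0.\]
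The function $\Sigma$ is concave, hence continuous. By $\varpi$ we denote the bounded modulus of continuity of $V$.

Let $\A(X):=\frac12\int_0^\ell X_t\times dX_t$ be the vector of \emph{L\'evy areas}. We define it pathwise, as the limit of the areas of the dyadic polygonal approximations, which exists $\PP$-a.s. If the limit exists for a continuous path $X$, then it also exists for $X+X'$ whenever $X'$ is piecewise linear, and $\A(X+X')-\A(X)-\A(X')$ is linear in $X'$. We compare the weight in (\ref{E:FKI}),
\[F_\lambda(x,X):=\exp\Big(-i\int_0^\ell a_\lambda(x+X_t)\circ dX_t-\int_0^\ell V_\lambda(x+X_t)dt\Big),\]
with $\widetilde F_\lambda(x,X):=\kappa_\lambda(x;X_\ell,\A(X))$, where for $y,\sigma\in\R^3$
\[\kappa_\lambda(x;y,\sigma):=\exp\Big(-i\int_{[x,x+y]}a_\lambda-i\sigma\cdot B_\lambda\big(x+\tfrac y2\big)-\ell V_\lambda\big(x+\tfrac y2\big)\Big).\]
The line integral is taken along the straight segment.

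\begin{lemma}\label{L:approx}
For every $D>0$ we have
\[\sup_x\|F_\lambda(x,\sqrt DX)-\widetilde F_\lambda(x,\sqrt DX)\|_{L^4(\PP)}=o(\lambda^2).\]
The operator $\mathbf T[\widetilde F_\lambda]$ is self-adjoint, and $\|e^{-\ell H^{a_\lambda,V_\lambda}}-\mathbf T[\widetilde F_\lambda]\|=o(\lambda^2)$.
\end{lemma}

\begin{proof}
We take $D=1$, other values only change the constants. The difference of the integrals of $a_\lambda$ along the path and along its chord is gauge invariant. We may therefore replace $a_\lambda(x+z)$ by
\[\int_0^1sB_\lambda(x+sz)\times z\,ds=\frac12B_\lambda(x)\times z+r(z).\]
Here $|r(z)|\leq C\lambda^3|z|^2$ and $|\diverg r(z)|\leq C\lambda^3|z|$, uniformly in $x$. In this gauge the integral along the chord vanishes. The first summand contributes $B_\lambda(x)\cdot\A(X)$. The second contributes $\int r(X)dX+\frac12\int\diverg r(X)dt$, which is $O(\lambda^3)$ in $L^4(\PP)$. Moving the argument of $B_\lambda$ to $x+X_\ell/2$ causes an error of the same order. The terms with $V_\lambda$ differ by at most $\ell\lambda^2\varpi(2\lambda\sup_t|X_t|)$. This proves the first claim, and the last one follows from (\ref{E:norms}).

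The measure $dx\otimes\PP$ on paths $x+X$ is invariant under time reversal. Reversal fixes the midpoint of the chord and changes the signs of the area and of the integral along the chord. Hence it takes $\widetilde F_\lambda$ to its complex conjugate and $\W_\ell$ to its adjoint, and $\mathbf T[\widetilde F_\lambda]$ is self-adjoint. This is the usual argument for the symmetry of Feynman-Kac-It\^o semigroups, cf.\ \cite{Hinz, Simon}.
\end{proof}

On $L^2(\R^3)$ we consider the operators
\[(U(y,\sigma)f)(x):=\kappa_\lambda(x;y,\sigma)f(x+y),\qquad\|U(y,\sigma)\|\leq e^{\lambda^2\ell\|V\|_\infty}.\]
The next lemma shows that averaging over a Gaussian displacement already produces the full ground state energy, whatever the area does.

\begin{lemma}\label{L:block}
Let $D,M>0$, and let $\zeta$ be a centered Gaussian vector in $\R^3$ with covariance $D\ell$ times the identity. Then
\[\big\|\E[e^{ik\cdot\zeta}U(y+\zeta,\sigma)]\big\|\leq1-\lambda^2\ell\,\Sigma(D)+o(\lambda^2),\]
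uniformly in $k\in\R^3$, in $y\in\R^3$ with $|y|\leq M$, and in all random vectors $\sigma$, possibly dependent on $\zeta$, with $\E|\sigma|^2\leq M^2$.
\end{lemma}

\begin{proof}
Conjugation by $e^{ik\cdot x}$ multiplies $U(y+\zeta,\sigma)$ by $e^{ik\cdot(y+\zeta)}$, so we may assume $k=0$. Let $U_0(y,\sigma)$ be the unitary operator obtained for $V=0$, and let $\tau(y):=U_0(y,0)$. Then
\begin{equation}\label{E:splitV}
\|U(y,\sigma)-U_0(y,\sigma)e^{-\ell V_\lambda}\|\leq C\lambda^2\varpi(\lambda|y|).
\end{equation}
By Stokes' theorem for a triangle,
\begin{equation}\label{E:Stokes}
\|U_0(y+\zeta,\sigma)-\tau(y)\tau(\zeta)\|\leq\lambda^2\|B\|_\infty(|\sigma|+|y||\zeta|).
\end{equation}
For a random element $\psi$ of $L^2(\R^3)$ let $\sd(\psi):=(\E\|\psi-\E\psi\|^2)^{1/2}$. This is a seminorm dominated by $(\E\|\psi\|^2)^{1/2}$. Given a unit vector $f$, put $g:=e^{-\ell V_\lambda}f$ and
\[\psi:=U_0(y+\zeta,\sigma)g,\qquad\psi':=U_0(\sqrt DX_\ell,D\A(X))g.\]
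The operator $\tau(y)$ is unitary and not random, and $\sqrt DX_\ell$ has the law of $\zeta$. By (\ref{E:Stokes}) both $\sd(\psi)$ and $\sd(\psi')$ therefore differ from $\sd(\tau(\zeta)g)$ by $O(\lambda^2)$, and
\begin{equation}\label{E:sd}
\sd(\psi)\geq\sd(\psi')-C\lambda^2.
\end{equation}
By (\ref{E:splitV}), Lemma \ref{L:approx} and the Feynman-Kac-It\^o formula without field we have
\[\E\psi'=\exp\Big(-\ell\Big(\frac D2(-i\nabla-a_\lambda)^2+V_\lambda\Big)\Big)f+o(\lambda^2),\]
uniformly in $f$. By scaling, the operator on the right has norm $e^{-\lambda^2\ell\Sigma(D)}$. Consequently
\[\sd(\psi')^2=\|g\|^2-\|\E\psi'\|^2\geq\vartheta:=\|g\|^2-1+2\lambda^2\ell\,\Sigma(D)-o(\lambda^2).\]
Note that $\vartheta=O(\lambda^2)$. If $\vartheta>0$, then (\ref{E:sd}) gives $\sd(\psi)^2\geq\vartheta-2C\lambda^2\sqrt\vartheta\geq\vartheta-O(\lambda^3)$. For $\vartheta\leq0$ the last bound is trivial. Hence
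\[\|\E\psi\|^2=\|g\|^2-\sd(\psi)^2\leq1-2\lambda^2\ell\,\Sigma(D)+o(\lambda^2),\]
and another use of (\ref{E:splitV}) completes the proof.
\end{proof}

Let $\Delta_j$ be the increment of $X$ over $J_j$, let $\A_j$ be the area of $X_{(j-1)\ell+\cdot}-X_{(j-1)\ell}$, and put $U_j:=U(\Delta_j,\A_j)$.

\begin{lemma}\label{L:product}
Let $D>0$, $0<\delta<1/2$ and $\Sigma_\delta:=(1-2\delta)\Sigma(D)-2\delta\|V\|_\infty-\delta$. For all sufficiently small $\lambda$ we have
\[\big\|\E_\xi[e^{iL(X)}U_1\cdots U_n]\big\|\leq Ce^{-\lambda^2T\Sigma_\delta},\]
uniformly in $n$, in all networks with $\#\{j:r_j<D\ell\}\leq\delta n$, and in all finite sums $L(X)=\sum_ik_i\cdot X_{t_i}$ with $k_i\in\R^3$ and $t_i\in[0,T]$.
\end{lemma}

\begin{proof}
Let $\mathcal J:=\{j:r_j\geq D\ell\}$ and $\hat h_j:=h_j/\int h_j$ for $j\in\mathcal J$. By Lemma \ref{L:network} we have $C_\xi\geq D\ell\sum_{j\in\mathcal J}|\hat h_j\rangle\langle\hat h_j|$. A process with law $\PP_\xi$ can therefore be realized as
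\[X_t=Y_t+\sum_{j\in\mathcal J}\zeta_j\int_0^t\hat h_j,\]
where the $\zeta_j$ are distributed as in Lemma \ref{L:block}, $Y$ is a continuous centered Gaussian process, and all are independent. The areas exist because $\PP_\xi$ is equivalent to $\PP$. Given $Y$, the pair $(\Delta_j,\A_j)$ is constant for $j\notin\mathcal J$ and depends only on $\zeta_j$ for $j\in\mathcal J$. In the latter case $\Delta_j=Y_{J_j}+\zeta_j$, and $\A_j$ is affine in $\zeta_j$ because $\zeta_j\times\zeta_j=0$. Put
\[N_j:=\E_\xi\big[|\Delta_j|+|\A_j|\,\big|\,Y\big].\]
All norms on the space of affine maps of $\R^3$ are equivalent. Thus $|Y_{J_j}|\leq N_j$ and $\E_\xi[|\A_j|^2\,|\,Y]\leq C N_j^2$.

The operator $1-C_\xi$ is nonnegative and of finite rank, and its range consists of step functions. Hence there is a piecewise linear centered Gaussian process $X'$ with independent components, independent of $X$, such that $X+X'$ is a Brownian motion. The conditional expectations of the increments and areas of $X+X'$ given $X$ are $\Delta_j$ and $\A_j$. Applying Jensen's inequality twice we find, for some small $c>0$ that depends only on $\ell$,
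\[\E_\xi\exp\Big(c\sum_jN_j\Big)\leq\Big(\E e^{c(|X_\ell|+|\A(X)|)}\Big)^n\leq2^n.\]
So outside an event of probability at most $e^{-n}$ we have $\sum_jN_j\leq2n/c$. Then at least $(1-2\delta)n$ indices $j\in\mathcal J$ satisfy $N_j\leq2/(c\delta)$.

Given $Y$, the function $L(X)$ is affine in the $\zeta_j$. Up to a phase, the conditional expectation of $e^{iL(X)}U_1\cdots U_n$ is therefore an ordered product of $n$ operators. The factors with $j\in\mathcal J$ are of the form $\E_\xi[e^{ik_j'\cdot\zeta_j}U_j\,|\,Y]$. We apply Lemma \ref{L:block} to $\lceil(1-2\delta)n\rceil$ factors with $N_j\leq 2/(c\delta)$ and bound each of the others by $e^{\lambda^2\ell\|V\|_\infty}$. For small $\lambda$ this gives $Ce^{-\lambda^2T\Sigma_\delta}$. The exceptional event contributes at most $e^{-n+\lambda^2T\|V\|_\infty}$, which for small $\lambda$ obeys the same bound.
\end{proof}

\section{Ground state energies}\label{S:Main}

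We can now state and prove the main result.

\begin{theorem}\label{T:main}
Assume (F) or (N), and let $m$ be the effective mass (\ref{E:mass}). Let $a\in C^2(\R^3,\R^3)$ be such that $\curl a$ and its first derivatives are bounded, and let $V$ be real, bounded and uniformly continuous. Then
\[\lim_{\lambda\to0}\frac{\inf\spec H^{a_\lambda,V_\lambda}-E_0}{\lambda^2}=\inf\spec\Big(\frac1{2m}(-i\nabla-a)^2+V\Big).\]
\end{theorem}

The choice $a(x)=\frac12(-x_2,x_1,0)$, $V=0$ and $\lambda^2=\beta$ gives the following.

\begin{corollary}\label{C:cyc}
Assume (F) or (N). The bottom of the spectrum in a homogeneous magnetic field of strength $\beta$ equals $E_0+\beta/(2m)+o(\beta)$ as $\beta\downarrow0$.
\end{corollary}

We write $H_\lambda:=H^{a_\lambda,V_\lambda}$ and $e_\lambda:=\lambda^{-2}(\inf\spec H_\lambda-E_0)$, so that
\begin{equation}\label{E:norm}
\|e^{-\ell H_\lambda}\|=e^{-\ell E_0-\lambda^2\ell e_\lambda}.
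\end{equation}

\begin{proof}[Proof of the lower bound in Theorem \ref{T:main}]
Fix $0<D<1/m$ and $0<\delta<1/2$, and then $\ell$ as in Corollary \ref{C:good}. Let $\psi=f\otimes\varepsilon(g)$ with $f\in L^2(\R^3)$ and $g\in C_c(\R^3\setminus\{0\})$. We expand the exponential of the time integral in (\ref{E:W}). This gives
\[\langle\varepsilon(g),\W_T(\gamma)\varepsilon(g)\rangle=e^{S_T(\gamma)}\int\exp\Big(i\sum_ik_i\cdot\gamma_{t_i}\Big)d\mathfrak n_T\]
with a complex measure $\mathfrak n_T$ on finite sequences $(k_i,t_i)_i$. Its total variation is at most $\exp(\|g\|^2+2\int|g|v\omega^{-1}dk)$, independently of $T$. With $K:=\sum_ik_i$ and $L(X):=\sum_ik_i\cdot X_{t_i}$ the Markov property and (\ref{E:mix}) yield
\[\langle\psi,\mathbf T[\widetilde F_\lambda]^n\psi\rangle=Z_T\iint\big\langle e^{-iK\cdot x}f,\E_\xi[e^{iL(X)}U_1\cdots U_n]f\big\rangle\,\Theta_T(d\xi)\,d\mathfrak n_T.\]
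By Lemma \ref{L:product} and Corollary \ref{C:good} we obtain, for small $\lambda$ and large $n$,
\[|\langle\psi,\mathbf T[\widetilde F_\lambda]^n\psi\rangle|\leq C_\psi Z_T\big(e^{-\lambda^2T\Sigma_\delta}+e^{-cT+\lambda^2T\|V\|_\infty}\big).\]
The constant $c$ depends neither on $\lambda$ nor on $\psi$, so for small $\lambda$ the first term dominates. Since $\mathbf T[\widetilde F_\lambda]$ is self-adjoint, (\ref{E:ER}) shows that the spectral measure of $\psi$ is supported in $[-\varrho,\varrho]$, where $\varrho:=e^{-\ell E_0-\lambda^2\ell\Sigma_\delta}$. The vectors $\psi$ are total, hence $\|\mathbf T[\widetilde F_\lambda]\|\leq\varrho$. Lemma \ref{L:approx} and (\ref{E:norm}) now give $\liminf_{\lambda\to0}e_\lambda\geq\Sigma_\delta$. Let $\delta\to0$ and $D\to1/m$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{T:main}]
Fix $\ell$ with $\eta(\ell)<\infty$ and a unit vector $f\in C_c^\infty(\R^3)$. Put $\Pi:=-i\nabla-a$, $f_\lambda:=\lambda^{3/2}f(\lambda\,\cdot)$ and
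\[w_\lambda(X):=\int\overline{f_\lambda(x)}F_\lambda(x,X)f_\lambda(x+X_\ell)\,dx.\]
The compression of $e^{-\ell H_\lambda}$ to the functions $x\mapsto f_\lambda(x)e^{-ix\cdot P_f}\Psi$, $\Psi\in\F$, is $\mathbf t[w_\lambda]$. Hence $\|\mathbf t[w_\lambda]\|\leq\|e^{-\ell H_\lambda}\|$. The operators $H^{a,V}$ and $H^{-a,V}$ are antiunitarily equivalent, and replacing $(a,f)$ by $(-a,\overline f)$ shows that $\overline{w_\lambda}$ obeys the same bound. Moreover, $\|\mathbf t[w]\|$ does not change if $w$ is composed with a rotation. If $w_\lambda^\circ$ denotes the average of $\Re w_\lambda$ over all rotations of the path, we therefore have
\begin{equation}\label{E:compress}
\|\mathbf t[w_\lambda^\circ]\|\leq\|e^{-\ell H_\lambda}\|.
\end{equation}

The following expansions hold in $L^2(\PP)$. By Lemma \ref{L:approx} and dominated convergence,
\[w_\lambda=\langle f_\lambda,U_0(X_\ell,\A)f_\lambda\rangle-\lambda^2\ell\langle f,Vf\rangle+o(\lambda^2).\]
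Since $U_0=U_0(X_\ell,\A)$ is unitary, $\Re\langle f_\lambda,U_0f_\lambda\rangle=1-\frac12\|U_0f_\lambda-f_\lambda\|^2$. We also have $\|U_0-\tau(X_\ell)\|\leq C\lambda^2|\A|$ and $\|\tau(y)f_\lambda-f_\lambda\|=\|e^{i\lambda y\cdot\Pi}f-f\|$. Therefore
\[\Re w_\lambda=1-\frac{\lambda^2}2\|X_\ell\cdot\Pi f\|^2-\lambda^2\ell\langle f,Vf\rangle+o(\lambda^2).\]
With $s:=\lambda^2\|\Pi f\|^2/2$ and $w'(X):=e^{-s|X_\ell|^2/3}$ it follows that
\begin{equation}\label{E:wcirc}
w_\lambda^\circ=e^{-\lambda^2\ell\langle f,Vf\rangle}w'+o(\lambda^2).
\end{equation}

The weight $w'$ is positive, and $\E_\xi|\Delta_j|^2\leq3R_j$. By (\ref{E:mix}), Jensen's inequality and Lemma \ref{L:network},
\[\|\mathbf t[w']\|^n\geq\langle\Omega,\mathbf t[w']^n\Omega\rangle=Z_T\int\E_\xi\big[e^{-\frac s3\sum_j|\Delta_j|^2}\big]\Theta_T(d\xi)\geq Z_T\int e^{-sR-2s\Gamma}d\Theta_T.\]
For $s\leq1/8$ the inequalities of Cauchy-Schwarz and Jensen give
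\[\int e^{-sR-2s\Gamma}d\Theta_T\geq\Big(\int e^{-sR/2}d\Theta_T\Big)^2\Big(\int e^{\Gamma/4}d\Theta_T\Big)^{-8s}.\]
We let $n\to\infty$ and use (\ref{E:ER}) with $|P|^2=s$ together with Lemma \ref{L:mass}. The result is
\[\|\mathbf t[w']\|\geq\exp\Big(-\ell E_0-\frac{\ell s}m-8\ell s\,\eta(\ell)\Big).\]
Combined with (\ref{E:norms}), (\ref{E:norm}), (\ref{E:compress}) and (\ref{E:wcirc}) this shows
\[\limsup_{\lambda\to0}e_\lambda\leq\Big(\frac1{2m}+4\eta(\ell)\Big)\|\Pi f\|^2+\langle f,Vf\rangle.\]
Let $\ell\to\infty$, use Lemma \ref{L:eta}, and take the infimum over $f$.
\end{proof}

\section{Landau levels and cyclotron mass}\label{S:Landau}

In this section we assume (F) and let $a(x)=\frac\beta2(-x_2,x_1,0)$ and $V=0$. In (\ref{E:LLP}) the particle enters only through $-i\nabla-a$. The first two components of this vector have the commutator $i\beta$, and the third is conserved. We denote its value by $\sqrt\beta\,p$. Up to the usual infinite degeneracy, $H^{a,0}$ is therefore the direct integral over $p\in\R$ of the operators
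\[H_{\beta,p}:=\frac12(\sqrt\beta\,\pi-P_f)^2+H_f+\phi(0),\qquad\pi:=(y,-i\partial_y,p),\]
on $L^2(\R,dy)\otimes\F$.

We use two known facts. The form domain of $H(0)$ is that of $P_f^2+H_f$, \cite{LY}. The number $E_0$ is a simple isolated eigenvalue of $H(0)$ with a rotation invariant unit eigenvector $\Psi$, see \cite{DS, Mo, Sp88}. Let $P_\Psi$ be the projection onto $\Psi$.

\begin{theorem}\label{T:levels}
Assume (F) and let $p\in\R$. Then, in operator norm,
\[\lim_{\beta\downarrow0}\big(\beta^{-1}(H_{\beta,p}-E_0)+1\big)^{-1}=\Big(\frac{\pi^2}{2m}+1\Big)^{-1}\otimes P_\Psi.\]
In particular, for every $N$ and all small $\beta$ the spectrum of $H_{\beta,p}$ begins with $N$ simple eigenvalues
\[E_n(\beta,p)=E_0+\Big(n+\frac12+\frac{p^2}2\Big)\frac\beta m+o(\beta),\qquad n=0,\dots,N-1.\]
\end{theorem}

\begin{corollary}
For every $\alpha>0$ the cyclotron mass $\beta/(E_1(\beta,0)-E_0(\beta,0))$ of the Fr\"ohlich polaron converges to its effective mass $m$ as $\beta\downarrow0$.
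\end{corollary}

\begin{proof}[Proof of Theorem \ref{T:levels}]
Put $K:=H(0)-E_0$ and $L_\beta:=\beta^{-1}(H_{\beta,p}-E_0)$. We have $K\geq c(1-P_\Psi)$ and $P_f^2\leq C(K+1)$, and by symmetry $\langle\Psi,P_f\Psi\rangle=0$. Hence unit vectors $\psi$ satisfy
\[|\langle\psi,P_f\psi\rangle|\leq C\big(\|K^{1/2}\psi\|+\|K^{1/2}\psi\|^2\big),\]
and $H(P)-E_0\geq K/2-C|P|^2$ for small $P$. Combining this with the lower bound in Lemma \ref{L:mass} we get
\[H(P)-E_0\geq c\min(|P|^2,1)+c(1-P_\Psi),\qquad P\in\R^3.\]
Let $\varphi_z$, $z\in\R^2$, be the coherent states of $(\pi_1,\pi_2)$, and let $Q(dz)$ be the multiple of $|\varphi_z\rangle\langle\varphi_z|\,dz$ with $\int Q(dz)=1$. Then $\int z_jQ(dz)=\pi_j$ and $\int|z|^2Q(dz)=\pi_1^2+\pi_2^2+1$. On a form core this gives
\[H_{\beta,p}+\frac\beta2=\int Q(dz)\otimes H\big(\sqrt\beta\,(z,p)\big),\]
and consequently
\begin{equation}\label{E:apriori}
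L_\beta+\frac12\geq c\int\min(|z|^2,\beta^{-1})\,Q(dz)+\frac c\beta(1-P_\Psi).
\end{equation}

Let $\beta\to0$ along a sequence, let $\eta_\beta$ converge weakly to $\eta$, and put $\psi_\beta:=(L_\beta+1)^{-1}\eta_\beta$. Both $\|\psi_\beta\|$ and $\langle\psi_\beta,L_\beta\psi_\beta\rangle$ are bounded. The operators $Q(\{|z|\leq r\})$ are compact on $L^2(\R)$. By (\ref{E:apriori}) the sequence $(\psi_\beta)$ is therefore precompact, and each of its limit points has the form $f\otimes\Psi$.

To identify $f$ let $\Psi_j:=K^{-1}P_{f,j}\Psi$, $j=1,2,3$, with the inverse taken on $\{\Psi\}^\perp$. Rotation invariance and second order perturbation theory for $H(P)$ give
\[\langle P_{f,i}\Psi,\Psi_j\rangle=\frac12\Big(1-\frac1m\Big)\delta_{ij}.\]
Given a finite linear combination $g$ of Hermite functions, put $\varphi_\beta:=g\otimes\Psi+\sqrt\beta\sum_j\pi_jg\otimes\Psi_j$. On such vectors $L_\beta$ acts as $\frac12\pi^2-\beta^{-1/2}\pi\cdot P_f+\beta^{-1}K$. The singular terms cancel, and
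\[\lim_{\beta\to0}L_\beta\varphi_\beta=\frac12\pi^2g\otimes\Psi-\sum_{i,j}\pi_i\pi_jg\otimes P_{f,i}\Psi_j\]
in norm. Passing to the limit in $\langle(L_\beta+1)\varphi_\beta,\psi_\beta\rangle=\langle\varphi_\beta,\eta_\beta\rangle$ we obtain
\[\Big\langle\Big(\frac{\pi^2}{2m}+1\Big)g,f\Big\rangle=\langle g\otimes\Psi,\eta\rangle.\]
Thus $\psi_\beta$ converges in norm to $G\eta$, where $G$ is the claimed limit operator. Since $G$ is compact and the weakly convergent sequence was arbitrary, the resolvents converge to $G$ in operator norm. The statement on the eigenvalues follows, because $\pi^2$ has the simple eigenvalues $2n+1+p^2$.
\end{proof}

\begin{remark}
Theorem \ref{T:levels} relies on the isolated eigenvalue $E_0$. In the massless Nelson model the excited Landau levels are expected to be resonances, and we make no statement about them.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BCFFS} V. Bach, T. Chen, J. Faupin, J. Fr\"ohlich, I.M. Sigal, \emph{Effective dynamics of an electron coupled to an external potential in non-relativistic QED}, Ann. Henri Poincar\'e 14 (2013), 1573--1597.

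\bibitem{BMSV} R. Bazaes, C. Mukherjee, M. Sellke, S.R.S. Varadhan, \emph{Effective mass of the Fr\"ohlich polaron and the Landau-Pekar-Spohn conjecture}, arXiv:2307.13058.

\bibitem{BP} V. Betz, S. Polzer, \emph{Effective mass of the polaron: a lower bound}, Comm. Math. Phys. 399 (2023), 173--188.

\bibitem{BS} V. Betz, H. Spohn, \emph{A central limit theorem for Gibbs measures relative to Brownian motion}, Probab. Theory Related Fields 131 (2005), 459--478.

\bibitem{Dam} T.N. Dam, \emph{Absence of ground states in the translation invariant massless Nelson model}, Ann. Henri Poincar\'e 21 (2020), 2655--2679.

\bibitem{Dev} J.T. Devreese, \emph{Polarons}, arXiv:cond-mat/0004497.

\bibitem{DV} M.D. Donsker, S.R.S. Varadhan, \emph{Asymptotics for the polaron}, Comm. Pure Appl. Math. 36 (1983), 505--528.

\bibitem{DS} W. Dybalski, H. Spohn, \emph{Effective mass of the polaron -- revisited}, Ann. Henri Poincar\'e 21 (2020), 1573--1594.

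\bibitem{FG} R.L. Frank, L. Geisinger, \emph{The ground state energy of a polaron in a strong magnetic field}, Comm. Math. Phys. 338 (2015), 1--29.

\bibitem{Fr} J. Fr\"ohlich, \emph{On the infrared problem in a model of scalar electrons and massless, scalar bosons}, Ann. Inst. H. Poincar\'e Sect. A 19 (1973), 1--103.

\bibitem{GL} B. Gerlach, H. L\"owen, \emph{Analytical properties of polaron systems or: Do polaronic phase transitions exist or not?}, Rev. Mod. Phys. 63 (1991), 63--90.

\bibitem{GW} M. Griesemer, D. Wellig, \emph{The strong-coupling polaron in static electric and magnetic fields}, J. Phys. A 46 (2013), 425202.

\bibitem{GMM} B. G\"uneysu, O. Matte, J.S. M{\o}ller, \emph{Stochastic differential equations for models of non-relativistic matter interacting with quantized radiation fields}, Probab. Theory Related Fields 167 (2017), 817--915.

\bibitem{HM} B. Hinrichs, O. Matte, \emph{Feynman-Kac formulas for semigroups generated by multi-polaron Hamiltonians in magnetic fields and on general domains}, preprint (2024).

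\bibitem{Hinz} M. Hinz, \emph{Magnetic energies and Feynman-Kac-It\^o formulas for symmetric Markov processes}, Stoch. Anal. Appl. 33 (2015), 1020--1049.

\bibitem{LS} E.H. Lieb, R. Seiringer, \emph{Equivalence of two definitions of the effective mass of a polaron}, J. Stat. Phys. 154 (2014), 51--57.

\bibitem{LY} E.H. Lieb, K. Yamazaki, \emph{Ground-state energy and effective mass of the polaron}, Phys. Rev. 111 (1958), 728--733.

\bibitem{LHB} J. L\H{o}rinczi, F. Hiroshima, V. Betz, \emph{Feynman-Kac-Type Theorems and Gibbs Measures on Path Space}, de Gruyter, Berlin, 2011.

\bibitem{Miy} T. Miyao, \emph{Nondegeneracy of ground states in nonrelativistic quantum field theory}, J. Operator Theory 64 (2010), 207--241.

\bibitem{Mo} J.S. M{\o}ller, \emph{The polaron revisited}, Rev. Math. Phys. 18 (2006), 485--517.

\bibitem{MV} C. Mukherjee, S.R.S. Varadhan, \emph{Identification of the polaron measure I: Fixed coupling regime and the central limit theorem for large times}, Comm. Pure Appl. Math. 73 (2020), 350--383.

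\bibitem{PD} F.M. Peeters, J.T. Devreese, \emph{Statistical properties of polarons in a magnetic field. I. Analytic results}, Phys. Rev. B 25 (1982), 7281--7301.

\bibitem{Pol} S. Polzer, \emph{Renewal approach for the energy-momentum relation of the Fr\"ohlich polaron}, Lett. Math. Phys. 113 (2023), 90.

\bibitem{Simon} B. Simon, \emph{Functional Integration and Quantum Physics}, Academic Press, New York, 1979.

\bibitem{Sp88} H. Spohn, \emph{The polaron at large total momentum}, J. Phys. A 21 (1988), 1199--1211.

\bibitem{Sp04} H. Spohn, \emph{Dynamics of Charged Particles and Their Radiation Field}, Cambridge University Press, Cambridge, 2004.

\bibitem{TS} S. Teufel, H. Spohn, \emph{Semiclassical motion of dressed electrons}, Rev. Math. Phys. 14 (2002), 1--28.

\end{thebibliography}

\end{document}
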